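\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\ts}{\theta_*}

\title{The Null Distribution of the Self-Normalized Scan Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Searching a long sequence for a short signal requires a threshold for the largest of many overlapping test statistics. When the scale and tails of the noise are unknown, it is natural to normalize each window by its own sum of squares. To our knowledge, the limit distribution of this self-normalized scan has been unknown even for Gaussian noise, and existing procedures rely on conservative bounds or modified statistics. We determine the limit for i.i.d.\ noise in the centered Feller class, subject to a non-arithmetic condition that holds for every law that is not purely atomic. The class contains all mean-zero laws with finite variance and heavy-tailed laws such as the Cauchy. The limit is always Gumbel, and its centering is an explicit integral over a family of Lundberg exponents. The usual Gaussian threshold is never asymptotically correct: its rejection probability tends to zero or to one, and any skewness sends the two-sided rejection probability to one. Substituting the empirical distribution into our formula gives an asymptotically exact $p$-value that requires no knowledge of the noise law.
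\end{abstract}

\noindent\textit{Keywords: scan statistics, self-normalization, change detection, Ville's inequality, extreme value theory}

\section{Introduction}
\label{sec:intro}

Setting a threshold is the central difficulty in scanning data for a localized signal. An analyst who knows neither the position nor the length of the signal computes a statistic on every window and reports the largest. A threshold that is too low produces false detections, while one that is too high hides real effects. Avoiding both requires the null distribution of the maximum.

This requirement is hardest to meet when little is known about the noise. The conventional scan divides each window sum by the square root of the window length, and its null distribution depends strongly on the tails. Under heavy tails it is driven by single outliers. For one window, the familiar remedy is to divide by the square root of the observed sum of squares. The resulting ratio is equivalent to Student's statistic, and it has nearly Gaussian tails under weak conditions \citep{shao1997,jing2003}. Maximizing it over all windows gives the \emph{self-normalized scan}.

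Current methods work around the distribution of this maximum. \citet{walther2022} calibrate a self-normalized scan for symmetric noise with a tail bound and a Bonferroni correction, and they observe that the bound is conservative. \citet{fryzlewicz2024} changes the normalization so that a H\"older-space invariance principle of \citet{rackauskas2003} applies, and reports that the resulting intervals are comparatively wide. \citet{pein2017} use local variance estimates on a dyadic system of windows with Gaussian noise. Two basic questions remain. What is the limit distribution of the unmodified statistic? Can it be calibrated without knowing the noise law?

We answer both questions for independent and identically distributed noise. First, we prove a Gumbel limit throughout the centered Feller class, apart from an arithmetic exception, with one formula for the centering that covers light and heavy tails. The same result gives the average run length of the associated sequential detector. Second, we show that the Gaussian threshold has limiting size zero or one, and we identify which case occurs. Third, we construct a plug-in $p$-value that is asymptotically uniform under each of these laws.

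These results connect the theory of scan statistics with the theory of self-normalized sums. For the conventional scan, \citet{shao1995} found the almost sure growth rate, and \citet{siegmund1995} and \citet{kabluchko2007} found the limit law for Gaussian noise. The closest predecessor of our work is \citet{kabluchko2014}, who treat several classes of laws with exponential moments. \citet{mikosch2010} treat regularly varying tails, and \citet{koehne2025} study multiscale calibration for non-Gaussian noise. For self-normalized sums, \citet{csorgo1994} and \citet{shao1997} give first-order laws for increments, and \citet{csorgo2003} give a Gumbel limit when the left endpoint of the window is fixed. We know of no limit law for the self-normalized maximum over all windows, except for symmetric two-point noise, where the two scans coincide.

Our proof draws on both areas. We write the statistic as a supremum of random walks, a device used by \citet{shao1997} and \citet{delapena2007}. We then recover the law of its maximum from the size of an exceedance set, as in the sojourn method of \citet{berman1982}, the clumping heuristic of \citet{aldous1989}, and the likelihood-ratio method of \citet{siegmund2000}. Here the exceedance set lives in the parameter that indexes the walks, and self-normalization fixes its shape. This allows us to avoid saddlepoint expansions and moment conditions.

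Section~\ref{sec:primer} collects the random walk facts that we use. Section~\ref{sec:setup} defines the statistic and its Lundberg exponents. Section~\ref{sec:limit} states the limit theorem, and Section~\ref{sec:calibration} turns it into a test. Section~\ref{sec:examples} evaluates the threshold for particular noise laws, and Section~\ref{sec:discussion} describes limitations and extensions. All proofs are in the appendices.

\section{Boundary crossing for random walks --- a primer}
\label{sec:primer}

Throughout this section, $Y_k=\xi_1+\dots+\xi_k$ is a random walk with $Y_0=0$. Its i.i.d.\ increments are at most $1/2$ and are not almost surely zero. Their mean may be $-\infty$.

\subsection{Ville's inequality and the Lundberg exponent}

If $t>0$ and $\E e^{t\xi_1}\le1$, then $e^{tY_k}$ is a nonnegative supermartingale. The inequality of \citet{ville1939} gives
\begin{equation}
\Prob\Big(\sup_{k\ge0}Y_k\ge y\Big)\le e^{-ty}\qquad\text{for every }y\in\R.
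\label{eq:ville}
\end{equation}
The supremum $\theta$ of such $t$ is the \emph{Lundberg exponent}. Suppose that $0<\theta<\infty$. Then $\E e^{\theta\xi_1}=1$, and reweighting each increment by $e^{\theta\xi}$ defines a tilted law $\widetilde\Prob$. Under this law the walk has drift $I/\theta$, where $I=\theta\,\E[\xi_1e^{\theta\xi_1}]>0$.

\subsection{Overshoot and the false-alarm rate}

For $y\ge0$, let $\tau_y=\inf\{k:Y_k>y\}$. The overshoot $Y_{\tau_y}-y$ is at most $1/2$, so a change of measure gives
\begin{equation}
h(y):=e^{\theta y}\,\Prob(\tau_y<\infty)=\widetilde\E\,e^{-\theta(Y_{\tau_y}-y)}\in[e^{-\theta/2},1].
\label{eq:h}
\end{equation}
Put $p=\Prob(Y_k\le0\text{ for all }k\ge1)$ and $\widetilde p=\widetilde\Prob(Y_k>0\text{ for all }k\ge1)$. We use two classical facts \citep[Chapter~VIII]{siegmund1985}. The first is the identity
\begin{equation}
p\,\widetilde p=e^{-\zeta},\qquad \zeta=\sum_{k\ge1}\frac1k\,\E\min\{1,e^{\theta Y_k}\}.
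\label{eq:spitzer}
\end{equation}
The second applies when $\xi_1$ is \emph{non-arithmetic}, meaning that it is not concentrated on the multiples of a single number. In that case
\begin{equation}
h(y)\longrightarrow\nu:=e^{-\zeta}/I\qquad\text{as }y\to\infty.
\label{eq:nu}
\end{equation}

The maximal increment $\max_{i<j\le n}(Y_j-Y_i)$ is the CUSUM statistic of the walk. For a fixed non-arithmetic walk, it exceeds a high level $u$ at rate $I\nu^2e^{-\theta u}$ per observation \citep{iglehart1972,siegmund1985,karlin1992}. Appendix~\ref{app:linear} proves the uniform version of this fact that we need.

\section{The self-normalized scan and its Lundberg exponents}
\label{sec:setup}

\subsection{The statistic}

Let $X,X_1,X_2,\dots$ be i.i.d. For a window $w=(i,j]=\{i+1,\dots,j\}$, define
\[
S_w=\sum_{k\in w}X_k,\qquad V_w=\Big(\sum_{k\in w}X_k^2\Big)^{1/2},\qquad T_w=S_w/V_w,
\]
with $T_w=0$ when $V_w=0$.

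\begin{definition}[Self-normalized scan]
In the \emph{one-sided} problem, set $D=(0,\infty)$ and $Z(w)=\max(T_w,0)^2/2$. In the \emph{two-sided} problem, set $D=\R\setminus\{0\}$ and $Z(w)=T_w^2/2$. The scan statistic and its alarm time are
\[
M_n=\max_{w\subset(0,n]}Z(w),\qquad N_u=\inf\{n:M_n>u\}.
\]
\end{definition}

\noindent We treat the two problems together. For $b\in D$, let
\[
\xi_b(x)=bx-\tfrac12b^2x^2\le\tfrac12,\qquad Y_b(w)=\sum_{k\in w}\xi_b(X_k)=bS_w-\tfrac12b^2V_w^2 .
\]
Completing the square shows that $Z(w)=\sup_{b\in D}Y_b(w)$. When $Z(w)>0$, the supremum is attained at $b_w=S_w/V_w^2$, and
\begin{equation}
Y_b(w)=Z(w)-\tfrac12(bV_w-T_w)^2=Z(w)\big\{1-(b/b_w-1)^2\big\}.
\label{eq:parabola}
\end{equation}
Thus $M_n$ is the supremum of a family of CUSUM statistics. Each has increments bounded above, whatever the tails of $X$.

\subsection{Assumptions and the alarm rate}

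\begin{assumption}[Centered Feller class]
\label{as:feller}
We have $\Prob(X\ne0)>0$, with $\Prob(X>0)>0$ in the one-sided problem, and
\[
\limsup_{x\to\infty}\frac{x^2\,\Prob(|X|>x)+x\,\big|\E[X;|X|\le x]\big|}{\E[X^2;|X|\le x]}<\infty .
\]
\end{assumption}

\noindent This is a standard condition for self-normalized sums \citep{gine1998}. It holds for every nondegenerate mean-zero law with finite variance, and more generally for every mean-zero law attracted to a normal law or to a stable law of index greater than one. It also holds for every symmetric law with regularly varying tails of index in $(0,2)$.

Let $m(t,b)=\E e^{t\xi_b(X)}$, and define
\[
\theta(b)=\sup\{t\ge0:m(t,b)\le1\},\qquad \ts=\inf_{b\in D}\theta(b),\qquad \cB=\{b\in D:\theta(b)\le2\ts\}.
\]
When $0<\theta(b)<\infty$, we write $I(b)$, $\zeta(b)$, $\nu(b)=e^{-\zeta(b)}/I(b)$ and $h_b$ for the quantities of Section~\ref{sec:primer} with increments $\xi_b(X_k)$. We denote the tilted law by $\Prob_b$.

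\begin{definition}[Alarm rate]
\label{def:rate}
With $K(b)=I(b)\nu(b)^2$, set
\[
\rho(u)=\int_{\cB}K(b)\,e^{-\theta(b)u}\,\frac{db}{|b|},\qquad
\lambda(u)=\sqrt{\frac{\ts u}{\pi}}\;\rho(u).
\]
\end{definition}

\noindent The function $\rho$ adds up the false-alarm rates of the individual CUSUM statistics. The next result shows that it is well defined. Here and below, $q(b)=\E\min\{b^2X^2,1\}$.

\begin{proposition}[Regularity of the exponents]
\label{prop:basic}
Under Assumption~\ref{as:feller}, $0<\ts<\infty$, the map $\theta:D\to(0,\infty]$ is continuous, and $\cB$ is bounded. On $\cB$, the function $K$ is continuous and $K/q$ is bounded above and away from zero. As $u\to\infty$,
\[
\rho(u)=e^{-\ts u+o(u)},\qquad e^{\ts u}\rho(u)\to0,\qquad \rho(u+s)/\rho(u)\to e^{-\ts s}\quad(s\in\R).
\]
\end{proposition}

\noindent The proof is in Appendix~\ref{app:basic}. Our second assumption excludes lattice effects at the minimizers of $\theta$.

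\begin{assumption}[Non-arithmetic minimizers]
\label{as:lattice}
The variable $\xi_b(X)$ is non-arithmetic for every $b\in D$ with $\theta(b)=\ts$.
\end{assumption}

\noindent This holds automatically if the law of $X$ is not purely atomic, or if the infimum $\ts$ is not attained.

\section{Limit distributions for scan statistics}
\label{sec:limit}

\subsection{The conventional scan}

The conventional scan replaces $V_w$ by $\sigma\sqrt{j-i}$, where $\sigma^2$ is the noise variance. For Gaussian noise, the analogue of $M_n$ has a Gumbel limit with centering
\begin{equation}
g_n=\log n+\tfrac12\log\log n+O(1)
\label{eq:gauss}
\end{equation}
\citep{siegmund1995,kabluchko2007}. Other light-tailed laws require different centerings \citep{kabluchko2014}. Under regularly varying tails, the maximum grows like a power of $n$ and has a Fr\'echet limit \citep{mikosch2010}.

\subsection{The self-normalized scan}

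After self-normalization, one limit theorem covers all of these tail behaviors.

\begin{theorem}[Null distribution of the self-normalized scan]
\label{thm:main}
Let Assumptions~\ref{as:feller} and~\ref{as:lattice} hold.
\begin{enumerate}
\item[(i)] As $u\to\infty$,
\[
\sup_{n\ge1}\big|\Prob(M_n\le u)-e^{-n\lambda(u)}\big|\to0
\qquad\text{and}\qquad \lambda(u)\,\E N_u\to1 .
\]
\item[(ii)] For large $n$, let $u_n$ be the largest solution of $n\lambda(u)=1$. Then $u_n\sim\ts^{-1}\log n$, and
\[
\Prob\big\{\ts(M_n-u_n)\le s\big\}\to\exp(-e^{-s})\qquad\text{for every }s\in\R .
\]
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:main}.

The factor $\sqrt{\ts u/\pi}$ in Definition~\ref{def:rate} has a simple informal explanation. Suppose that the scan reaches height $u+y$ on a block of data. By \eqref{eq:parabola}, the values of $b$ whose CUSUM exceeds $u$ should form an interval of logarithmic length about $2\sqrt{y/u}$. The expected length of this set can also be computed one $b$ at a time, and it equals $\rho(u)$ per observation. Equating the two expressions gives an Abel integral equation for the distribution of the height, and its solution is $\lambda$. The main work is to show that all high windows in a block have nearly the same $b_w$, and to control the CUSUM rates uniformly as $b\to0$.

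\begin{corollary}[A zero--one law for the Gaussian threshold]
\label{cor:zeroone}
Let Assumptions~\ref{as:feller} and~\ref{as:lattice} hold, and let $g_n$ be any sequence of the form \eqref{eq:gauss}. Then $\Prob(M_n>g_n)\to0$ if
\begin{equation}
\E\exp\big(bX-\tfrac12b^2X^2\big)\le1\qquad\text{for all }b\in D,
\label{eq:canonical}
\end{equation}
and $\Prob(M_n>g_n)\to1$ otherwise.
\end{corollary}

\noindent The proof is at the end of Appendix~\ref{app:main}. Condition \eqref{eq:canonical} says that $\ts\ge1$. It is the canonical assumption of \citet{delapena2007}, and it holds for symmetric noise. In the two-sided problem it fails whenever $\E|X|^3<\infty$ and $\E X^3\ne0$ (Proposition~\ref{prop:examples}). The robustness of Student's statistic on a single window therefore does not carry over to the scan.

\section{Data-driven calibration}
\label{sec:calibration}

\subsection{No single threshold suffices}

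One might hope to repair the Gaussian threshold by multiplying it by a constant. This cannot work, even for bounded noise. If $X$ has mean zero and $\Prob(X=1)=1-\varepsilon$, then $m(t,1)\ge(1-\varepsilon)e^{t/2}$, so $\ts\le-2\log(1-\varepsilon)$. The growth constant $1/\ts$ can thus be arbitrarily large. A useful threshold has to adapt to the noise law.

\subsection{A plug-in \textit{p}-value}

The rate $\lambda$ is built from expectations of bounded functions, which are easy to estimate. Let $\widehat F$ be an estimate of the distribution function $F$ of $X$. We use hats for quantities computed under $\widehat F$. The procedure has three steps. First, compute $\widehat\theta(b)$ on the set $\widehat D=\{b\in D:\widehat q(b)\ge n^{-1/6}\}$. Second, set
\[
\widehat\theta_*=\inf_{b\in\widehat D}\widehat\theta(b),\qquad
\widehat\cB=\{b\in\widehat D:\widehat\theta(b)\le\tfrac32\widehat\theta_*\},\qquad
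\widehat\lambda(u)=\sqrt{\frac{\widehat\theta_*u}{\pi}}\int_{\widehat\cB}\widehat K(b)\,e^{-\widehat\theta(b)u}\,\frac{db}{|b|}.
\]
Third, report $\widehat p_n=1-\exp\{-n\widehat\lambda(M_n)\}$. If any of these quantities is undefined, set $\widehat p_n=1$.

\begin{theorem}[Asymptotically exact calibration]
\label{thm:plugin}
Let Assumptions~\ref{as:feller} and~\ref{as:lattice} hold. Suppose that $\sup_x|\widehat F(x)-F(x)|\le n^{-1/3}$ with probability tending to one. Then $\widehat p_n$ converges in distribution to the uniform law on $(0,1)$.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:plugin}.

The empirical distribution function of the scanned data satisfies the condition \citep{dvoretzky1956}, so no separate training sample is needed. The condition also survives arbitrary changes to $o(n^{2/3})$ observations. A short signal therefore does not disturb the estimated rate, however strong it is.

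\section{Worked examples}
\label{sec:examples}

In this section we evaluate the centering $u_n$ analytically. Let $d=1$ in the one-sided problem and $d=2$ in the two-sided problem.

\begin{proposition}[Explicit thresholds]
\label{prop:examples}
In (a)--(c), suppose that $\E X=0$ and $\E X^2=1$.
\begin{enumerate}
\item[(a)] If $\E|X|^3<\infty$, then $\theta(b)=1+\frac23b\,\E X^3+o(b)$ as $b\to0$. In particular, $\ts<1$ if $b\,\E X^3<0$ for some $b\in D$. If $\ts<1$ and $\theta$ has a unique minimizer $b_*$, with $\theta''(b_*)>0$, then
\[
\ts u_n=\log n+\log\Bigg\{\frac{K(b_*)}{|b_*|}\sqrt{\frac{2\ts}{\theta''(b_*)}}\Bigg\}+o(1).
\]
\item[(b)] Suppose that $\theta>1$ on $D$ and that $\theta(b)-1\sim A|b|^r$ as $b\to0$ in $D$, where $A,r>0$. Then $\ts=1$, Assumption~\ref{as:lattice} holds, and
\[
u_n=\log n+\Big(\frac12-\frac2r\Big)\log\log n+\log\frac{d\,\Gamma(1+2/r)}{4\sqrt\pi\,A^{2/r}}+o(1).
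\]
\item[(c)] If $X$ is symmetric and $\E X^4<\infty$, then (b) applies with $r=2$ and $A=\E X^4/6$. If $X$ is symmetric and $x^\alpha\Prob(|X|>x)$ has a positive finite limit for some $\alpha\in(2,4)$, then (b) applies with $r=\alpha-2$.
\item[(d)] If $X$ is symmetric with regularly varying tails of index $\alpha\in(0,2)$, then $\ts>1$.
\end{enumerate}
\end{proposition}

\noindent The proof is in Appendix~\ref{app:examples}.

\subsection{Symmetric noise}

For Gaussian noise and the two-sided scan, part (c) gives
\[
\Prob\Big(\max_{w\subset(0,n]}T_w^2\le2\log n-\log\log n-\log\pi+2s\Big)\to\exp(-e^{-s}).
\]
The iterated logarithm has the opposite sign from \eqref{eq:gauss}. Heavier symmetric tails lower the threshold further. For Student noise with three degrees of freedom, $u_n=\log n-\frac32\log\log n+O(1)$. For Cauchy noise, even the coefficient of $\log n$ is smaller than one.

Symmetric $\pm1$ noise provides a check on the constant, because the two scans then coincide. In the one-sided problem we obtain $u_n=\log n-\frac12\log\log n+\log\{3/(2\sqrt\pi)\}+o(1)$. The same constant results from integrating the scale intensity in Theorem~1.2 of \citet{kabluchko2014}.

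\subsection{Skewed noise}

For centered exponential noise, part (a) gives $\ts<1$ in the two-sided problem. The Gaussian threshold is then too low by a constant factor, and its false-alarm probability tends to one. The sign in part (a) shows that the excess comes from the direction opposite to the skew. A window that contains none of the rare large values has both a shifted sum and a small sum of squares.

\section{Discussion}
\label{sec:discussion}

This paper determines the null distribution of the self-normalized scan for i.i.d.\ noise in the centered Feller class, outside an arithmetic exception. The statistic grows logarithmically and has a Gumbel limit whether the tails are light or heavy. Its centering depends on the noise through the Lundberg exponents of the walks $Y_b$, and these can be estimated accurately enough to give an asymptotically exact test.

For applied work, the main message is that self-normalization protects a scan against heavy tails but not against skewness. Gaussian thresholds are asymptotically conservative for symmetric noise and invalid for skewed noise in a two-sided scan. The plug-in $p$-value corrects both errors in large samples. Our results are asymptotic for each fixed noise law. We give no rate of convergence and have not studied finite-sample accuracy.

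Several extensions remain open. We assume that the noise is centered at a known value, and it would be useful to allow an estimated baseline, serial dependence or changing variances. We also do not treat arithmetic minimizers, where we expect periodic corrections to the Gumbel law. Finally, the representation \eqref{eq:parabola} has an analogue for vector observations, which suggests a route to scans based on Hotelling's statistic.

\appendix

\section{Proof of Proposition~\ref{prop:basic}}
\label{app:basic}

In the appendices, $c$ and $C$ denote positive constants that may depend on the law of $X$ and on $D$, and that may change from line to line. We write $\mu(db)=db/|b|$ and $l(x)=\E[X^2;|X|\le x]$. The function $q$ is positive and nondecreasing in $|b|$, and $q(sb)\le s^2q(b)$ for $s\ge1$.

\paragraph{Two consequences of Assumption~\ref{as:feller}.}
For small $|b|$, the assumption gives $q(b)\le Cb^2l(1/|b|)$ and $|\E[bX;|bX|\le1]|\le Cq(b)$. The second bound extends to all $b\neq0$, because $q$ is bounded below outside any neighborhood of zero. A Taylor expansion on $[-1,1]$ now shows that every function $g$ with $g(0)=0$ satisfies
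\begin{equation}
|\E g(bX)|\le C\Big(\sup_{\R}|g|+\sup_{[-1,1]}(|g'|+|g''|)\Big)\,q(b).
\label{eq:test}
\end{equation}
Next, the function $Q(x)=q(1/x)=x^{-2}\int_0^x2y\,\Prob(|X|>y)\,dy$ satisfies $xQ'(x)=-2l(x)/x^2$ almost everywhere. For some $a>0$, this is at most $-aQ(x)$ for large $x$. Therefore
\begin{equation}
q(b)\le C|b|^a .
\label{eq:poly}
\end{equation}

\paragraph{The exponents.}
For $0<s\le1$, put $z=sbX$, so that $s^2\xi_b(X)=sz-z^2/2$. By \eqref{eq:test},
\[
m(s^2,b)-1=\E[e^{-z^2/2}-1]+s\,\E\Big[e^{-z^2/2}\,\frac{e^{sz}-1}{s}\Big]\le(Cs-c)\,q(sb).
\]
Fix a small $s$ and set $t_0=s^2/2$. Since $m(\cdot,b)$ is convex and $m(0,b)=1$, we obtain
\begin{equation}
\ts\ge2t_0\qquad\text{and}\qquad m(t_0,b)\le1-cq(b)\quad\text{for all }b\in D.
\label{eq:t0}
\end{equation}
In particular, for every $t\ge t_0$,
\begin{equation}
\Prob\{Y_b(0,k]>0\}\le\E\min\{1,e^{tY_b(0,k]}\}\le m(t_0,b)^k\le e^{-cq(b)k}.
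\label{eq:chernoff}
\end{equation}

The exponent $\theta(b)$ is finite exactly when $\Prob(0<bX<2)>0$. This holds for some $b\in D$, so $\ts<\infty$. By convexity and \eqref{eq:t0}, $m(t,b)<1$ for $0<t<\theta(b)$ and $m(t,b)>1$ for $t>\theta(b)$. As $m$ is continuous in $b$, the map $\theta$ is continuous.

For $B>0$, let $g_\pm(x)=\sup\{\xi_b(x):\pm b\ge B/2\}\le1/2$. As $B\to\infty$, we have $g_\pm(x)\to-\infty$ for each $x\ne0$. Thus $\E e^{2\ts g_\pm(X)}\to\Prob(X=0)<1$, and we can fix $B$ with
\begin{equation}
\E e^{2\ts g_\pm(X)}<1 .
\label{eq:large}
\end{equation}
It follows that $\cB\subset(-B/2,B/2)$.

\paragraph{The weight $K$.}
Let $b\in\cB$. Inequality \eqref{eq:test} gives $I(b)\le Cq(b)$. Convexity and \eqref{eq:t0} give $I(b)=\theta(b)\,\partial_tm(\theta(b),b)\ge cq(b)$. The series for $\zeta$ converges locally uniformly by \eqref{eq:chernoff}, so $\nu$ and $K$ are continuous on the open set $\{\theta<\infty\}$.

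The variable $\xi_b(X)$ is arithmetic for at most countably many $b$. To see this, we may suppose that $X$ is purely atomic. By Assumption~\ref{as:feller}, it then has two distinct nonzero atoms $x_1$ and $x_2$. Each nontrivial integer relation between $\xi_b(x_1)$ and $\xi_b(x_2)$ holds for at most one $b\neq0$, which proves the claim. Equations \eqref{eq:h} and \eqref{eq:nu}, together with continuity, now give $e^{-\ts}\le\nu\le1$ on $\cB$. Hence $cq\le K\le Cq$ on $\cB$.

\paragraph{The function $\rho$.}
By \eqref{eq:poly}, $\int_\cB K\,d\mu<\infty$, so $\rho(u)\le Ce^{-\ts u}$. For every $\delta>0$, the set $\{\theta<\ts+\delta\}$ is open and nonempty. Hence $\rho(u)=e^{-\ts u+o(u)}$, and this set carries all but a vanishing fraction of the integral. This also gives the limit of $\rho(u+s)/\rho(u)$.

Finally, $m$ is real analytic for $t>0$ and $b\ne0$, because its integrand stays bounded under small complex perturbations of $(t,b)$. By the implicit function theorem, $\theta$ is analytic on $\{\theta<\infty\}$. This set meets each half-line in an interval, possibly empty. The function $\theta$ cannot equal $\ts$ on the whole of such an interval, since it is continuous and $\cB$ is bounded. Thus $\{\theta=\ts\}$ is countable, and dominated convergence gives $e^{\ts u}\rho(u)\to0$. \qed

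\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

All limits in this appendix are taken as $u\to\infty$. Put $t_b=\min\{\theta(b),2\ts\}$, so that $\ts\le t_b\le2\ts$ and $m(t_b,b)\le1$.

\subsection{A maximal inequality for adjacent windows}

Two windows are \emph{adjacent} if one begins where the other ends.

\begin{lemma}
\label{lem:adjacent}
Let $b,b'\in D$, let $\beta\ge\max(|b|,|b'|)$, and let $v,v'\ge0$. The probability that $(0,n]$ contains adjacent windows $w,w'$ with $Y_b(w)\ge v$ and $Y_{b'}(w')\ge v'$ is at most
\[
C\{1+nq(\beta)\}\,e^{-t_bv-t_{b'}v'} .
\]
The window $w'$ may be empty, so the case $v'=0$ gives a bound for a single window.
\end{lemma}

\begin{proof}
By symmetry, we may take $w$ to lie on the left. Cover $(0,n]$ by at most $1+nq(\beta)$ cells of length $k=\lceil1/q(\beta)\rceil$. Suppose that the common endpoint of $w$ and $w'$ lies in $[s,s+k]$, where $(s,s+k]$ is a cell. Let $O_b\ge0$ be the maximum of $Y_b$ over the possibly empty windows inside this cell. Then
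\[
Y_b(w)\le O_b+\max_{0\le i\le s}Y_b(i,s],\qquad
Y_{b'}(w')\le O_{b'}+\sup_{j\ge s+k}Y_{b'}(s+k,j].
\]
The two outer maxima and the pair $(O_b,O_{b'})$ are independent. Applying \eqref{eq:ville} on each side bounds the probability for this cell by
\[
e^{-t_bv-t_{b'}v'}\,\E e^{2\ts(O_b+O_{b'})}.
\]

It remains to bound the last expectation. Replace each increment by $\bar\xi=\max(\xi_b,-2)$, which can only increase $O_b$. Let $\bar Y_0,\dots,\bar Y_k$ be the resulting partial sums in the cell, so that $O_b\le\max_j\bar Y_j+\max_j(-\bar Y_j)$. For every fixed $t>0$, inequality \eqref{eq:test} gives $\E e^{\pm t\bar\xi}\le e^{C_tq(\beta)}$. Since $kq(\beta)\le2$, Ville's inequality gives $\Prob\{\max_j(\pm\bar Y_j)>y\}\le e^{2C_t-ty}$. Thus every exponential moment of $O_b$ is bounded uniformly, and the same holds for $O_{b'}$.
\end{proof}

\subsection{Blocks, ranges and a grid}

Define
\begin{gather*}
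\ell=\log u,\qquad H=\lceil e^{\ts u/2}\rceil,\qquad L=\lceil e^{\ts u/4}\rceil,\qquad \beta_u=e^{-2\ts u/a},\\
J=\{b\in D:\beta_u\le|b|\le B\},\qquad f(b)=\{1+Hq(b)\}\,e^{-t_bu},\qquad Q_b=\max_{w\subset(0,H]}Y_b(w).
\end{gather*}
Note that $\mu(J)=O(u)$. By Proposition~\ref{prop:basic}, we can choose $\delta_u\to0$ with $ue^{-(\ts+\delta_u)u}=o(\rho(u))$. Set
\[
J_1=\{b\in J:\theta(b)\le\ts+\delta_u,\ q(b)\ge e^{-\ts u/8}\}.
\]
The integral of $f$ over $J\setminus J_1$ is at most $Cu\{e^{-\ts u}+He^{-(\ts+\delta_u)u}+He^{-9\ts u/8}\}$. By \eqref{eq:poly}, the region $|b|<\beta_u$ contributes $O(e^{-3\ts u})$ to $\rho(u)$. Since $cq\le K\le Cq$ on $\cB$, we conclude that
\begin{equation}
\int_{J\setminus J_1}f\,d\mu=o(H\rho(u)),\qquad
\int_{J_1}Ke^{-\theta u}\,d\mu\sim\rho(u),\qquad
\int_Jf\,d\mu\le CH\rho(u).
\label{eq:ranges}
\end{equation}

For $\vartheta\in[0,1)$, consider the grid $G=J\cap\{\pm2^{(k+\vartheta)/\lceil u\rceil}:k\in\mathbb Z\}$. The average of $\sum_{b\in G}f(b)$ over $\vartheta$ equals $(\lceil u\rceil/\log2)\int_Jf\,d\mu$. We can therefore fix $\vartheta$ so that
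\begin{equation}
|G|=O(u^2),\qquad \sum_{b\in G}f(b)\le CuH\rho(u).
\label{eq:grid}
\end{equation}

Call a window \emph{central} if $Z(w)>0$ and $4\beta_u\le|b_w|\le B/2$. For a central window there is $b\in G$ with $b/2\in G$ and $|b/b_w-1|\le1/u$. We call it a \emph{grid point of $w$}. By \eqref{eq:parabola}, it satisfies
\begin{equation}
Y_b(w)\ge Z(w)(1-u^{-2}).
\label{eq:gridpoint}
\end{equation}
For $v\ge1$, we have
\begin{equation}
\Prob\{\text{some noncentral }w\subset(0,n]\text{ has }Z(w)\ge v\}\le Cn\,(e^{-2\ts v}+e^{-2\ts u}).
\label{eq:noncentral}
\end{equation}
Indeed, if $\pm b_w>B/2$, then $Z(w)\le\sum_{k\in w}g_\pm(X_k)$, and we apply \eqref{eq:ville} and \eqref{eq:large} at each starting point. If $|b_w|<4\beta_u$, then $4\beta_uV_{(0,n]}\ge|T_w|\ge1$. This forces $\sum_{k\le n}\min\{16\beta_u^2X_k^2,1\}\ge1$, which has probability at most $nq(4\beta_u)\le Cne^{-2\ts u}$.

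\subsection{Uniform CUSUM asymptotics}
\label{app:linear}

The next lemma is a uniform version of \eqref{eq:nu}. Its proof adapts the classical derivation of the renewal theorem in \citet[Chapter~XI]{feller1971}. We use the theorem of \citet{choquet1960} in the following form. If $\eta$ is non-arithmetic and a bounded continuous function $g$ satisfies $g(s)=\E g(s-\eta)$ for all $s$, then $g$ is constant.

\begin{lemma}
\label{lem:renewal}
Let $b_k\in\cB$ satisfy $\theta(b_k)\to\ts$, with each $\xi_{b_k}(X)$ non-arithmetic. If $y_k\to\infty$, then $h_{b_k}(y_k)-\nu(b_k)\to0$.
\end{lemma}

\begin{proof}
It suffices to find a convergent subsequence of every subsequence, so we pass to subsequences freely. For $y'>y\ge1/2$, apply the strong Markov property under $\Prob_b$ at $\tau_{y'-y}$. This shows that $h_b(y')$ is an average of values of $h_b$ on $[y-1/2,y]$. Letting $y'\to\infty$, we see that $\nu(b)$ lies between the infimum and the supremum of these values. It is therefore enough to prove that the oscillation of $g_k(s)=h_{b_k}(y_k+s)$ on $[-1/2,0]$ tends to zero.

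The functions $g_k$ are uniformly bounded, and $e^{-\theta(b_k)s}g_k(s)$ is nonincreasing. By Helly's theorem, we may assume that $g_k(s_k)\to g(s)$ whenever $s_k\to s$ and $s$ is a continuity point of $g$. Here $g$ is bounded on $\R$, and $e^{-\ts s}g(s)$ is nonincreasing. We may also assume that $b_k\to b_\infty$.

Take $n_k=1$ if $b_\infty\ne0$, and $n_k=\lceil1/q(b_k)\rceil$ if $b_\infty=0$. Under $\Prob_b$, the process $e^{-\theta(b)Y_b(0,j]}$ is a martingale, and \eqref{eq:test} gives $\E_be^{\xi_b(X)}\le1+Cq(b)$. By Ville's inequality, $\max_{j\le n_k}|Y_{b_k}(0,j]|$ is tight under $\Prob_{b_k}$. We may thus assume that $Y_{b_k}(0,n_k]$ converges in distribution under $\Prob_{b_k}$ to some $\eta$. The probability of crossing $y_k+s$ by time $n_k$ tends to zero. The Markov property at time $n_k$ then gives
\begin{equation}
g(s)=\E g(s-\eta)\qquad\text{for all but countably many }s .
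\label{eq:harmonic}
\end{equation}

We claim that $\eta$ is non-arithmetic. If $b_\infty\ne0$, then $\theta(b_\infty)=\ts$ and $\eta$ has the law of $\xi_{b_\infty}(X)$ under $\Prob_{b_\infty}$, so Assumption~\ref{as:lattice} applies. Suppose that $b_\infty=0$, and fix $t\ne0$. Write $b=b_k$ and $\varphi(t)=\E_be^{it\xi_b(X)}$. Choose $\delta=\min\{1/2,1/(4|t|)\}$, put $x=\delta/|b|$, and let $X'$ be an independent copy of $X$. On the event $\{|X|,|X'|\le x\}$, the tilting density is bounded below, and
\[
\tfrac12|bX-bX'|\le|\xi_b(X)-\xi_b(X')|\le1/|t| .
\]
Since $1-|\varphi(t)|^2=\E_b[1-\cos t\{\xi_b(X)-\xi_b(X')\}]$, it follows that
\[
1-|\varphi(t)|^2\ge c_tb^2\,\E[(X-X')^2;|X|,|X'|\le x]
=2c_tb^2\big\{l(x)\Prob(|X|\le x)-\E[X;|X|\le x]^2\big\}.
\]
By Assumption~\ref{as:feller}, the squared mean is $O(l(x)^2/x^2)=o(l(x))$. Moreover, $b^2l(x)=\delta^2l(x)/x^2\ge c\delta^2q(b)$. Hence $1-|\varphi(t)|^2\ge c_t'q(b)$ for large $k$, and so $|\E e^{it\eta}|<1$. This proves the claim.

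Now convolve \eqref{eq:harmonic} with a continuous function of compact support and apply the Choquet--Deny theorem. This shows that $g$ is almost everywhere constant. By monotonicity of $e^{-\ts s}g(s)$, it is constant everywhere, and $g_k\to g$ locally uniformly.
\end{proof}

\begin{lemma}
\label{lem:linear}
Fix $s\in\R$ and put $v=u+s$. Uniformly over $b\in J_1$ with $\xi_b(X)$ non-arithmetic,
\[
\Prob(Q_b>v)=(1+o(1))\,HK(b)\,e^{-\theta(b)v}.
\]
\end{lemma}

\begin{proof}
We drop $b$ from the notation and write $Y_k=Y_b(0,k]$. Let $W_k=\max_{0\le i\le k}(Y_k-Y_i)$. The zeros of $W$ divide time into i.i.d.\ cycles. A cycle exceeds $v$ with probability $\pi_v=\Prob(\tau_v<\sigma)$, where $\sigma=\inf\{k\ge1:Y_k\le0\}$. A change of measure gives
\[
e^{\theta v}\pi_v=\E_b[e^{-\theta(Y_{\tau_v}-v)};\tau_v<\sigma].
\]
Under $\Prob_b$, the walk returns to $(-\infty,0]$ after $\tau_{v/2}$ with conditional probability at most $e^{-\theta v/2}$, by Ville's inequality for $e^{-\theta Y_k}$. In particular, $\Prob_b(\tau_{v/2}<\sigma)=(1+o(1))\widetilde p$. We apply the strong Markov property at $\tau_{v/2}$, followed by Lemma~\ref{lem:renewal} and the bound $\nu\ge e^{-\ts}$. This yields
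\begin{equation}
\pi_v=(1+o(1))\,\widetilde p\,\nu\,e^{-\theta v}.
\label{eq:cycle}
\end{equation}

Let $U(k)=\sum_{i<k}\Prob(W_i=0)$ be the expected number of cycles that start before time $k$. Time reversal gives $\Prob(W_i=0)=\Prob(\tau_0>i)$. Hence
\[
0\le U(k)-kp\le\E[\tau_0;\tau_0<\infty].
\]
The last strict ascending ladder epoch of $Y$, taken to be zero if there is none, has mean $\E[\tau_0;\tau_0<\infty]/p$. By \eqref{eq:chernoff}, this mean is at most $\sum_kk\,\Prob(Y_k>0)\le C/q^2=o(H)$. Therefore $U(H)$ and $U(H-L)$ both equal $(1+o(1))Hp$. Equations \eqref{eq:spitzer} and \eqref{eq:cycle} give
\[
\pi_vU(H)=(1+o(1))HKe^{-\theta v}\to0 .
\]

A union bound over cycles gives $\Prob(Q_b>v)\le\pi_vU(H)$. For the lower bound, let $N$ count the cycles that start before $H-L$ and exceed $v$. Regeneration gives $\E[N(N-1)]/2\le\{\pi_vU(H)\}^2$. Thus
\[
\Prob(N\ge1)\ge\pi_vU(H-L)-\{\pi_vU(H)\}^2 .
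\]
If $N\ge1$ but $Q_b\le v$, then some window that starts before $H$ and is longer than $L$ has a positive sum. By \eqref{eq:chernoff}, this has probability at most $CHq^{-1}\exp(-ce^{\ts u/8})$, which is $o(HKe^{-\theta v})$.
\end{proof}

Define the width of the exceedance set by
\[
\omega(v)=\mu\{b\in J:Q_b>v\}.
\]
We use Lemma~\ref{lem:linear} on $J_1$, where only countably many $b$ are excluded, and Lemma~\ref{lem:adjacent} elsewhere. Together with \eqref{eq:ranges}, these give, for each fixed $s$,
\begin{equation}
\frac{\E\,\omega(u+s)}{H\rho(u)}\to e^{-\ts s},\qquad
\frac{\E\,\omega(u+r)}{H\rho(u)}\le C_se^{-\ts r}\quad\text{for all }r\ge s .
\label{eq:width}
\end{equation}

\subsection{High windows share one parameter}

Call a window $w\subset(0,H]$ \emph{high} if $Z(w)\ge u-\ell$.

\begin{lemma}
\label{lem:cluster}
There are a constant $A_1$ and events $\cG=\cG_u$, with $\Prob(\cG^c)=O(u^{-2}H\rho(u))$, on which the following hold. We have $M_H\le u+A_1\ell$, every high window is central, and any two high windows satisfy $b_w/b_{w'}=1+O(\ell/u)$ with a deterministic implied constant.
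\end{lemma}

\begin{proof}
Call an event negligible if its probability is $O(u^{-2}H\rho(u))$. We remove four kinds of events.

\emph{(a) A high window is not central.} This is negligible by \eqref{eq:noncentral}.

\emph{(b) $M_H>u+A_1\ell$.} Outside (a), inequality \eqref{eq:gridpoint} gives $Q_b\ge u+A_1\ell-1$ for some $b\in G$. By Lemma~\ref{lem:adjacent} and \eqref{eq:grid}, this has probability at most $Cu^{1-\ts A_1}H\rho(u)$. It is negligible for large $A_1$.

\emph{(c) Two high windows are disjoint.} The argument for (b) also shows that $\Prob(M_H\ge u-\ell)\le u^CH\rho(u)$. By the strong Markov property at the first time a high window ends, the probability of (c) is at most the square of this bound. It is negligible because $H\rho(u)\le Ce^{-\ts u/2}$.

\emph{(d) The event $E(A,A')$.} This is the event that there are $b,b'\in G$ with $|b'|\le2|b|$, and adjacent windows $w,w'\subset(0,H]$, such that $Y_b(w)\ge u-A\ell$ and $Y_{b'}(w')\ge A'\ell$. We have $q(2b)\le4q(b)$, so Lemma~\ref{lem:adjacent} and \eqref{eq:grid} give
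\[
\Prob\{E(A,A')\}\le Cu^{3+2\ts A-\ts A'}H\rho(u).
\]
Choose $A_2$ so that $E(2,A_2)$ is negligible. Then choose $A_3$ so that $E(2+2A_2,A_3)$ is negligible.

Let $\cG$ be the event that none of these five events occurs. The rest of the proof is deterministic. Let $w$ and $w'$ be high windows with grid points $b$ and $b'$, labeled so that $|b'|\le|b|$. Then $Y_b(w)$ and $Y_{b'}(w')$ are at least $u-2\ell$. By (c), the intersection $w_0=w\cap w'$ is nonempty.

The set $w'\setminus w$ consists of at most two windows $z'$, each adjacent to $w$. Since $E(2,A_2)$ fails,
\begin{equation}
Y_{b'}(z')\le A_2\ell,\qquad Y_{b'/2}(z')\le A_2\ell .
\label{eq:pieces1}
\end{equation}
It follows that $Y_{b'}(w_0)\ge u-(2+2A_2)\ell$. Every window has $Z\le u+A_1\ell$, so \eqref{eq:parabola} gives $|b'|V_{w_0}\sim\sqrt{2u}$. In the same way, $|b|V_w\sim\sqrt{2u}$. Because $V_{w_0}\le V_w$, we conclude that $|b|\le2|b'|$ for large $u$.

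The set $w\setminus w'$ consists of at most two windows $z$, each adjacent to $w_0$. Since $E(2+2A_2,A_3)$ fails,
\begin{equation}
Y_b(z)\le A_3\ell,\qquad Y_{b/2}(z)\le A_3\ell .
\label{eq:pieces2}
\end{equation}
The values $Y_b(z)$ add up to $Y_b(w)-Y_b(w_0)\ge-(2+A_1)\ell$. With \eqref{eq:pieces2}, this shows that each of them is $O(\ell)$ in absolute value. Consequently,
\[
0\le b^2V_z^2=8Y_{b/2}(z)-4Y_b(z)\le C\ell,\qquad bS_z=Y_b(z)+\tfrac12b^2V_z^2=O(\ell).
\]
On the other hand, $bS_w\sim2u$ and $b^2V_w^2\sim2u$. Removing the pieces $z$ thus changes both $S_w$ and $V_w^2$ by a factor $1+O(\ell/u)$, and so $b_{w_0}/b_w=1+O(\ell/u)$. The same argument, based on \eqref{eq:pieces1}, gives $b_{w_0}/b_{w'}=1+O(\ell/u)$.
\end{proof}

\subsection{Inverting the Abel equation}

\begin{lemma}
\label{lem:block}
$\Prob(M_H>u)\sim H\lambda(u)$.
\end{lemma}

\begin{proof}
Fix $s$ and put $v=u+s$. If $M_H\le v$, then $\omega(v)=0$. In general, \eqref{eq:parabola} shows that
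\[
\{b\in D:Q_b>v\}=\bigcup_{w:\,Z(w)>v}\Big\{b:|b/b_w-1|<\sqrt{1-v/Z(w)}\Big\}.
\]
Suppose that $\cG$ occurs and $M_H>v$. The union contains the interval of a maximizing window, whose relative radius is $\sqrt{1-v/M_H}=O(\sqrt{\ell/u})$. By Lemma~\ref{lem:cluster}, the union lies in the concentric interval whose relative radius is larger by $O(\ell/u)$. Both intervals lie in $J$. Therefore, uniformly on $\cG$,
\begin{equation}
\sqrt u\,\omega(v)=\big\{(2+o(1))\sqrt{M_H-v}+o(1)\big\}\,\mathbf 1\{M_H>v\}.
\label{eq:shape}
\end{equation}

Define the nonincreasing functions
\[
F_u(r)=\frac{\Prob(M_H>u+r,\ \cG)}{\sqrt u\,H\rho(u)} .
\]
On $\cG\cap\{M_H>u+r\}$ with $r\ge s$, the interval of a maximizing window shows that $\omega(u+r-1)\ge c/\sqrt u$. Markov's inequality and \eqref{eq:width} then give
\begin{equation}
F_u(r)\le C_se^{-\ts r}\qquad(r\ge s).
\label{eq:dominate}
\end{equation}
Since $\omega\le\mu(J)=O(u)$, we also have $\E[\omega(v);\cG^c]=o(H\rho(u))$. Now take expectations in \eqref{eq:shape}, and use the identity $2\sqrt{x}=\int_0^xy^{-1/2}\,dy$. With \eqref{eq:width} and \eqref{eq:dominate}, we obtain
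\[
\int_s^\infty(r-s)^{-1/2}F_u(r)\,dr\longrightarrow e^{-\ts s}\qquad\text{for every }s\in\R.
\]

By Helly's theorem and \eqref{eq:dominate}, every sequence $u\to\infty$ has a subsequence along which $F_u$ converges pointwise to a nonincreasing function $F_\infty$. This limit satisfies $\int_s^\infty(r-s)^{-1/2}F_\infty(r)\,dr=e^{-\ts s}$. Multiply by $(s-t)^{-1/2}$ and integrate over $s>t$. Fubini's theorem gives
\[
\pi\int_t^\infty F_\infty(r)\,dr=\sqrt{\pi/\ts}\;e^{-\ts t}.
\]
Hence $F_\infty(r)=\sqrt{\ts/\pi}\,e^{-\ts r}$ for almost every $r$, and by monotonicity for every $r$. It follows that $F_u(0)\to\sqrt{\ts/\pi}$. As $\Prob(\cG^c)=o(H\lambda(u))$, the lemma is proved.
\end{proof}

\subsection{From one block to the full sequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=n(u)$ satisfy $n\lambda(u)\to y\in(0,\infty)$, so that $n=e^{\ts u+o(u)}$. Divide $(0,n]$ into consecutive blocks of length $H$, with the last block possibly shorter. The blocks are independent and $H\lambda(u)\to0$. By Lemma~\ref{lem:block}, the probability that no block contains a window with $Z(w)>u$ tends to $e^{-y}$. We show that the remaining windows can be ignored.

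A window of length at most $L$ that is not inside a block lies in one of at most $n/H$ strips of length $2L$. A block contains $\lfloor H/(2L)\rfloor$ disjoint strips, so
\[
\lfloor H/(2L)\rfloor\,\Prob(M_{2L}>u)\le-\log\Prob(M_H\le u)\sim H\lambda(u).
\]
The strips therefore contribute a probability of order $n\lambda(u)L/H$, which tends to zero.

Now consider a window longer than $L$ with $Z(w)>u$. By \eqref{eq:noncentral}, we may assume that it is central. Then $Y_b(w)\ge u-1$ for some $b\in G$. By Lemma~\ref{lem:adjacent}, the grid points with $q(b)<e^{-\ts u/8}$ contribute at most $Cu^2(1+ne^{-\ts u/8})e^{-\ts u}$. By \eqref{eq:chernoff}, the other grid points contribute at most $Cu^2n^2\exp(-ce^{\ts u/8})$. Both bounds tend to zero.

We have shown that $\Prob(N_u>n)=\Prob(M_n\le u)\to e^{-y}$. Thus $\lambda(u)N_u$ converges in distribution to a standard exponential variable. The limit law is continuous, so the distribution functions converge uniformly. The bound $\Prob(N_u>kH)\le\Prob(M_H\le u)^k$ and Lemma~\ref{lem:block} give uniform integrability. This proves (i).

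For (ii), note that $\lambda$ is continuous, is strictly decreasing for $u>1/(2\ts)$, and equals $e^{-\ts u+o(u)}$. Hence $u_n$ exists for large $n$, and $u_n\sim\ts^{-1}\log n$. Proposition~\ref{prop:basic} gives $n\lambda(u_n+s/\ts)\to e^{-s}$, and we apply (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeroone}]
Condition \eqref{eq:canonical} is equivalent to $\ts\ge1$. If it holds, Proposition~\ref{prop:basic} gives $n\lambda(g_n)=o(n\sqrt{g_n}\,e^{-g_n})=o(1)$. If it fails, then $n\lambda(g_n)=n^{1-\ts+o(1)}\to\infty$. In both cases, the result follows from Theorem~\ref{thm:main}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:plugin}}
\label{app:plugin}

We work on the event that $\Delta=\sup_x|\widehat F(x)-F(x)|\le n^{-1/3}$. If $g$ is continuous and has bounded variation, then $|\int g\,d(\widehat F-F)|$ is at most $\Delta$ times the total variation of $g$. The function $x\mapsto\xi_b(x)$ is unimodal. It follows that $q(b)$, $m(t,b)$ and $\partial_tm(t,b)$ are estimated with error $O(\Delta)$, uniformly over $b\in D$ and $t\in[t_0,3\ts]$. In particular, for large $n$ we have $q(b)\ge n^{-1/6}/2$ on $\widehat D$, and so $\Delta/q(b)\le2n^{-1/6}$ there.

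\paragraph{The exponents.}
Let $b\in\widehat D\cap\cB$ and $0<\varepsilon\le t_0$. Convexity and \eqref{eq:t0} give
\[
m(\theta(b)-\varepsilon,b)\le1-c\varepsilon q(b),\qquad m(\theta(b)+\varepsilon,b)\ge1+c\varepsilon q(b).
\]
Taking $\varepsilon$ to be a large multiple of $n^{-1/6}$ shows that $\widehat\theta(b)=\theta(b)+O(n^{-1/6})$. If $b\in\widehat D\setminus\cB$, the same reasoning gives $m(7\ts/4,b)\le1-cq(b)$, and hence $\widehat\theta(b)\ge7\ts/4$. Each fixed $b\in D$ eventually belongs to $\widehat D$. Therefore $\widehat\theta_*\to\ts$, and for large $n$,
\begin{equation}
J_1\subset\widehat\cB\subset\cB\qquad\text{whenever}\quad 0.9\log n\le\ts u\le1.1\log n .
\label{eq:sandwich}
\end{equation}
For the first inclusion, we used that $q\ge n^{-1.1/8}\ge2n^{-1/6}$ on $J_1$.

\paragraph{The weights.}
The following estimates are uniform over $b\in\widehat\cB$. By \eqref{eq:test}, the function $t\mapsto t\,\partial_tm(t,b)$ has derivative $O(q(b))$ on $[t_0,3\ts]$. Thus $\widehat I-I=O(\Delta+n^{-1/6}q)=o(I)$.

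Next, consider the expectation $\E\min\{1,e^{\theta Y_b(0,k]}\}$ in the series for $\zeta$. Replacing $\theta$ by $\widehat\theta$ changes it by $O(n^{-1/6})$. As a function of any one observation, the integrand is unimodal with values in $[0,1]$. Replacing $F$ by $\widehat F$ in all $k$ coordinates therefore changes it by at most $2k\Delta$. The terms with $k\le n^{1/5}$ thus contribute $O(n^{-1/6}\log n+n^{1/5}\Delta)=o(1)$ to $\widehat\zeta-\zeta$.

Inequality \eqref{eq:chernoff} also holds under $\widehat F$, with a smaller constant, because $\widehat m(t_0,b)\le1-cq(b)/2$. The terms with $k>n^{1/5}$ therefore add up to $O(n^{1/6}\exp(-cn^{1/30}))=o(1)$ in each series. Since $K=e^{-2\zeta}/I$, we obtain $\widehat K/K\to1$.

\paragraph{Conclusion.}
These estimates, \eqref{eq:ranges} and \eqref{eq:sandwich} show that $\widehat\lambda(u)/\lambda(u)\to1$ uniformly over the range of $u$ in \eqref{eq:sandwich}. By Theorem~\ref{thm:main}, $M_n$ lies in this range with probability tending to one. The convergence $\lambda(u+s)/\lambda(u)\to e^{-\ts s}$ is locally uniform in $s$, by monotonicity. Hence
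\[
n\widehat\lambda(M_n)=(1+o_{\Prob}(1))\,e^{-\ts(M_n-u_n)},
\]
which converges in distribution to a standard exponential variable. Thus $\widehat p_n$ is asymptotically uniform. \qed

\section{Proof of Proposition~\ref{prop:examples}}
\label{app:examples}

Suppose first that $\E X=0$ and $\E X^2=1$. By dominated convergence, $\{m(t,b)-1\}/b^2\to t(t-1)/2$ as $b\to0$, for each $t>0$. These functions are convex in $t$, so their derivatives also converge locally uniformly. It follows that $\theta(b)\to1$ and $I(b)\sim b^2/2$. The mean value theorem gives
\begin{equation}
\theta(b)-1=(2+o(1))\,\frac{1-m(1,b)}{b^2}.
\label{eq:local}
\end{equation}
We will also use the expansion
\begin{equation}
e^{y-y^2/2}=1+y-\tfrac13y^3-\tfrac1{12}y^4+o(y^4)\qquad(y\to0).
\label{eq:hermite}
\end{equation}

\paragraph{Part (a).}
Dominated convergence in \eqref{eq:hermite} gives $1-m(1,b)=b^3\,\E X^3/3+o(|b|^3)$. With \eqref{eq:local}, this proves the expansion of $\theta$. Now suppose that $\ts<1$ and that the minimizer $b_*$ is unique and nondegenerate. Since $\theta(b)\to1$ at zero and $\cB$ is bounded, $\theta$ is bounded away from $\ts$ outside each neighborhood of $b_*$. Laplace's method gives
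\[
\rho(u)\sim\frac{K(b_*)}{|b_*|}\sqrt{\frac{2\pi}{u\,\theta''(b_*)}}\;e^{-\ts u},
\]
and the formula for $u_n$ follows.

\paragraph{Part (b).}
The infimum $\ts=1$ is not attained, so Assumption~\ref{as:lattice} holds. We first show that $\nu(b)\to1$ as $b\to0$. Fix $y,\varepsilon>0$. Wald's identity gives $\E_b\tau_y\le(y+1/2)\theta(b)/I(b)=O(b^{-2})$. Also,
\[
\Prob_b\{\xi_b(X)>\varepsilon\}\le C\,\Prob(|bX|>\varepsilon)=o(b^2).
\]
The probability of a step larger than $\varepsilon$ up to time $\tau_y$ therefore tends to zero, and $h_b(y)\to1$. Given $b_k\to0$, we can thus choose $y_k\to\infty$ with $h_{b_k}(y_k)\to1$. Lemma~\ref{lem:renewal} gives $\nu(b_k)\to1$ along non-arithmetic parameters, and continuity removes this restriction.

Hence $K(b)\sim b^2/2$. Outside any neighborhood of zero, $\theta$ is bounded away from one. Therefore
\[
\rho(u)\sim d\,e^{-u}\int_0^\infty\frac b2\,e^{-Aub^r}\,db=\frac d4\,\Gamma(1+2/r)\,(Au)^{-2/r}e^{-u}.
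\]
Solving $n\lambda(u)=1$ gives the stated expansion.

\paragraph{Parts (c) and (d).}
For symmetric $X$, we have $1-m(1,b)=\E\psi(bX)$, where $\psi(y)=1-e^{-y^2/2}\cosh y$. This function is bounded, strictly increasing in $|y|$, and asymptotic to $y^4/12$ at zero. In particular, $\theta>1$ on $D$.

If $\E X^4<\infty$, then $\E\psi(bX)\sim b^4\,\E X^4/12$. If $\Prob(|X|>x)\sim c_0x^{-\alpha}$ with $2<\alpha<4$, then dominated convergence gives
\[
\E\psi(bX)=\int_0^\infty\psi'(y)\,\Prob(|X|>y/|b|)\,dy\sim c_0|b|^\alpha\int_0^\infty\psi'(y)\,y^{-\alpha}\,dy ,
\]
and the last integral is positive and finite. In both cases, \eqref{eq:local} proves (c).

For (d), Karamata's theorem gives $q(b)\le C\,\Prob(|bX|>1)$ for small $|b|$. Hence $m(1,b)\le1-cq(b)$ for such $b$. By \eqref{eq:test}, $m(t,b)\le m(1,b)+C(t-1)q(b)$ for $1\le t\le2$. Thus $\theta$ is bounded away from one near zero. On the remaining compact part of $\cB$, the function $\theta$ is continuous and greater than one. Therefore $\ts>1$. \qed

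\begin{thebibliography}{99}

\bibitem[Aldous(1989)]{aldous1989}
Aldous, D. (1989). \emph{Probability Approximations via the Poisson Clumping Heuristic}. Springer.

\bibitem[Berman(1982)]{berman1982}
Berman, S.~M. (1982). Sojourns and extremes of stationary processes. \emph{Annals of Probability} 10, 1--46.

\bibitem[Choquet and Deny(1960)]{choquet1960}
Choquet, G. and Deny, J. (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{Comptes Rendus de l'Acad\'emie des Sciences de Paris} 250, 799--801.

\bibitem[Cs\"org\H{o} et~al.(1994)]{csorgo1994}
Cs\"org\H{o}, M., Lin, Z.~Y. and Shao, Q.-M. (1994). Studentized increments of partial sums. \emph{Science in China, Series A} 37, 265--276.

\bibitem[Cs\"org\H{o} et~al.(2003)]{csorgo2003}
Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2003). Darling--Erd\H{o}s theorem for self-normalized sums. \emph{Annals of Probability} 31, 676--692.

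\bibitem[de~la Pe\~na et~al.(2007)]{delapena2007}
de~la Pe\~na, V.~H., Klass, M.~J. and Lai, T.~L. (2007). Pseudo-maximization and self-normalized processes. \emph{Probability Surveys} 4, 172--192.

\bibitem[Dvoretzky et~al.(1956)]{dvoretzky1956}
Dvoretzky, A., Kiefer, J. and Wolfowitz, J. (1956). Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. \emph{Annals of Mathematical Statistics} 27, 642--669.

\bibitem[Feller(1971)]{feller1971}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

\bibitem[Fryzlewicz(2024)]{fryzlewicz2024}
Fryzlewicz, P. (2024). Narrowest Significance Pursuit: inference for multiple change-points in linear models. \emph{Journal of the American Statistical Association} 119, 1633--1646.

\bibitem[Gin\'e and Mason(1998)]{gine1998}
Gin\'e, E. and Mason, D.~M. (1998). On the LIL for self-normalized sums of IID random variables. \emph{Journal of Theoretical Probability} 11, 351--370.

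\bibitem[Iglehart(1972)]{iglehart1972}
Iglehart, D.~L. (1972). Extreme values in the GI/G/1 queue. \emph{Annals of Mathematical Statistics} 43, 627--635.

\bibitem[Jing et~al.(2003)]{jing2003}
Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Annals of Probability} 31, 2167--2215.

\bibitem[Kabluchko(2007)]{kabluchko2007}
Kabluchko, Z. (2007). Extreme-value analysis of standardized Gaussian increments. arXiv:0706.1849.

\bibitem[Kabluchko and Wang(2014)]{kabluchko2014}
Kabluchko, Z. and Wang, Y. (2014). Limiting distribution for the maximal standardized increment of a random walk. \emph{Stochastic Processes and their Applications} 124, 2824--2867. Theorem numbers refer to arXiv:1211.3301.

\bibitem[Karlin and Dembo(1992)]{karlin1992}
Karlin, S. and Dembo, A. (1992). Limit distributions of maximal segmental score among Markov-dependent partial sums. \emph{Advances in Applied Probability} 24, 113--140.

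\bibitem[K\"ohne and Mies(2025)]{koehne2025}
K\"ohne, J. and Mies, F. (2025). At the edge of Donsker's theorem: asymptotics of multiscale scan statistics. arXiv:2506.05112.

\bibitem[Mikosch and Ra\v{c}kauskas(2010)]{mikosch2010}
Mikosch, T. and Ra\v{c}kauskas, A. (2010). The limit distribution of the maximum increment of a random walk with regularly varying jump size distribution. \emph{Bernoulli} 16, 1016--1038.

\bibitem[Pein et~al.(2017)]{pein2017}
Pein, F., Sieling, H. and Munk, A. (2017). Heterogeneous change point inference. \emph{Journal of the Royal Statistical Society, Series B} 79, 1207--1227.

\bibitem[Ra\v{c}kauskas and Suquet(2003)]{rackauskas2003}
Ra\v{c}kauskas, A. and Suquet, C. (2003). Invariance principle under self-normalization for nonidentically distributed random variables. \emph{Acta Applicandae Mathematicae} 79, 83--103.

\bibitem[Shao(1995)]{shao1995}
Shao, Q.-M. (1995). On a conjecture of R\'ev\'esz. \emph{Proceedings of the American Mathematical Society} 123, 575--582.

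\bibitem[Shao(1997)]{shao1997}
Shao, Q.-M. (1997). Self-normalized large deviations. \emph{Annals of Probability} 25, 285--328.

\bibitem[Siegmund(1985)]{siegmund1985}
Siegmund, D. (1985). \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer.

\bibitem[Siegmund and Venkatraman(1995)]{siegmund1995}
Siegmund, D. and Venkatraman, E.~S. (1995). Using the generalized likelihood ratio statistic for sequential detection of a change-point. \emph{Annals of Statistics} 23, 255--271.

\bibitem[Siegmund and Yakir(2000)]{siegmund2000}
Siegmund, D. and Yakir, B. (2000). Tail probabilities for the null distribution of scanning statistics. \emph{Bernoulli} 6, 191--213.

\bibitem[Ville(1939)]{ville1939}
Ville, J. (1939). \emph{\'Etude critique de la notion de collectif}. Gauthier-Villars.

\bibitem[Walther and Perry(2022)]{walther2022}
Walther, G. and Perry, A. (2022). Calibrating the scan statistic: finite sample performance versus asymptotics. \emph{Journal of the Royal Statistical Society, Series B} 84, 1608--1639.

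\end{thebibliography}

\end{document}
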